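# The jumps of a Mathias generic, one at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cholak, Dzhafarov and Hirst proved that every Mathias $n$-generic set $G$, $n\ge3$, satisfies $G^{(n-1)}\equiv_T G'\oplus\emptyset^{(n)}$. Their proof rests on an analysis of the forcing relation for all arithmetical formulas. We give a short, self-contained proof with no forcing language and no induction on formulas. The idea is to apply the classical proof that 1-generics are generalized low to $G'$ instead of $G$. The base case of the argument is their second theorem, that $G$ is generalized high.

## 1. Introduction

A *condition* is a pair $p=(D,E)$, where $D\subseteq\omega$ is finite, $E\subseteq\omega$ is infinite and computable, and every element of $D$ is below $\min E$. It is coded by a canonical index for $D$ and a program for the characteristic function of $E$. Put
$$[p]=\{X\subseteq\omega : D\subseteq X\subseteq D\cup E\}.$$
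A condition $q=(D_1,E_1)$ *extends* $p$ if $D\subseteq D_1\subseteq D\cup E$ and $E_1\subseteq E$, or equivalently if $[q]\subseteq[p]$.

Let $C$ be a set of conditions. A set $G$ *meets* $C$ if $G\in[p]$ for some $p\in C$. Write $C^\perp$ for the set of conditions with no extension in $C$, and call $C$ *dense* if $C^\perp$ is empty. A set $G$ is *Mathias $n$-generic* if it meets $C$ or $C^\perp$ for every $\Sigma^0_n$ set $C$ of conditions.

**Theorem** (Cholak–Dzhafarov–Hirst [3, Theorems 5.1 and 5.5]). *Let $n\ge3$ and let $G$ be Mathias $n$-generic. Then*
$$G^{(n-1)}\equiv_T G'\oplus\emptyset^{(n)}\qquad\text{and}\qquad G'\equiv_T(G\oplus\emptyset')'.$$

### Previous work

The first formula is the analogue of Jockusch's formula $H^{(n)}\equiv_T H\oplus\emptyset^{(n)}$ for Cohen $n$-generics [8]. Its proof in [3] quotes the fact that $G$ is high [1, 6] and then has four steps.

1. Define a forcing relation for arithmetical formulas, starting from disjunctive normal forms (Definition 4.1).
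2. Bound its complexity (Lemma 4.3). This takes separate arguments for $\Sigma^0_0$, $\Pi^0_1$ and $\Pi^0_2$ formulas, followed by a simultaneous induction.
3. Prove, by another induction, that forcing implies truth (Proposition 4.4 and Remark 4.5).
4. Search for a condition that $G$ satisfies and that decides a given $\Sigma^0_{n-1}$ formula.

The second formula is proved by a further analysis of forcing, for statements about $G\oplus\emptyset'$.

This is the simplest earlier proof I know. My comparisons refer to the arXiv text of [3]; to my knowledge the expanded version with Slaman [4] takes the same route. Later work studies other Turing ideals [5], or changes the forcing to improve the complexity of the forcing relation [11, 12].

### What is new

The theorem is not new. The contribution is a proof that **eliminates steps 1–3**. We prove directly the one-jump identity
$$(G'\oplus\emptyset^{(k)})'\equiv_T G'\oplus\emptyset^{(k+1)}\qquad(2\le k<n),$$
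which concerns only the halting of oracle computations. The jump formula follows by iterating it. The second formula is obtained on the way.

The ingredients are classical. Lemma 1 is the usual highness argument, based on Martin's domination idea [10]. Lemma 2 is the usual density argument for deciding a jump, which also underlies [3, Theorem 5.5]. We state it as a continuity property, by analogy with the fact that the Cohen 1-generics are the points of continuity of the jump (see [2, Lemma 9.3]). The new step is Lemma 3. It uses this continuity to run the argument for $H'\equiv_T H\oplus\emptyset'$ from [8] with the jump of $G$ in place of $H$, and ends with a search like that of step 4.

Section 2 contains the whole proof. It uses only Post's theorem, the $\Pi^0_2$-completeness of totality, elementary properties of the jump, and compactness of $2^\omega$. Sections 3 and 4 are supplements: they recover the results of [3] on Cohen generics and show that $n\ge3$ is necessary.

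## 2. Proof of the theorem

Fix $n\ge3$ and a Mathias $n$-generic $G$. Let $F$ be the set of conditions $p$ with $G\in[p]$. We write $\tau\prec X$ if the binary string $\tau$ is an initial segment of $X$. The notation $\Phi_i^{\tau\oplus Z}(i){\downarrow}$ means that the computation halts and queries its first oracle only below $|\tau|$.

The oracle $\emptyset''$ decides whether a number codes a condition and whether one condition extends another. Since $n\ge3$, the set $G$ meets every dense $\emptyset''$-computable set of conditions. In particular, for every $m$ it meets $\{(D,E):|D|\ge m\}$, so $G$ is infinite. We need two observations.

**(a)** If $p=(D,E)$, $X\in[p]$ and $m\in\omega$, then $q=(D\cup(X\cap[0,m)),\,E\cap[m,\infty))$ extends $p$. The class $[q]$ consists of the members of $[p]$ that agree with $X$ below $m$.

**(b)** Any $(D_0,E_0),(D_1,E_1)\in F$ have a common extension in $F$, namely $(D_0\cup D_1,E_0\cap E_1)$. Here $E_0\cap E_1$ is infinite because it contains $G\setminus(D_0\cup D_1)$.

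**Lemma 1.** *$G'$ computes $\emptyset''$ and $F$.*

*Proof.* Let $g_0<g_1<\cdots$ list $G$. Suppose $\varphi_e$ is total, and let $t(k)$ be its running time on input $k$. Consider the conditions $(D,E)$ such that, for all $k\ge|D|$, the $k$th element of $D\cup E$ (counting from $0$) is at least $t(k)$. This set of conditions is $\emptyset''$-computable, and it is dense because $E$ can be thinned out computably. So $G$ meets it, and $g_k\ge t(k)$ for almost all $k$. Therefore, for every $e$,
$$\varphi_e\text{ is total}\iff\exists c\,\forall k\ \big(\varphi_e(k)\text{ halts within }g_k+c\text{ steps}\big).$$
Totality is thus $\Sigma^0_2(G)$ as well as $\Pi^0_2$, so $\emptyset''\le_T G'$.

It follows that $G'$ recognizes conditions. For a condition $p$, the statement $G\in[p]$ is uniformly $\Pi^0_1(G)$. Hence $F\le_T G'$. ∎

Put $J(X)=(X\oplus\emptyset')'$. Say that a condition $p$ **fixes** a string $\tau$ if $\tau\prec J(X)$ for every $X\in[p]$.

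This relation is decidable in $\emptyset''$. To see this, let $U_e$ be the open class $\{X:e\in J(X)\}$. From $p$ and $m$ we can compute the finite set $T_m$ of length-$m$ initial segments of members of $[p]$. Using compactness for the second line,
$$
\begin{aligned}
{[p]}\cap U_e\ne\emptyset&\iff\exists m\ \exists\sigma\in T_m\ \ \Phi_e^{\sigma\oplus\emptyset'}(e){\downarrow},\\
{[p]}\subseteq U_e&\iff\exists m\ \forall\sigma\in T_m\ \ \Phi_e^{\sigma\oplus\emptyset'}(e){\downarrow}.
\end{aligned}
$$
Both statements are $\Sigma^0_1(\emptyset')$, so $\emptyset''$ decides them. The answers for $e<|\tau|$ determine whether $p$ fixes $\tau$.

**Lemma 2.** *We have $\tau\prec J(G)$ if and only if some $p\in F$ fixes $\tau$. Consequently $J(G)\equiv_T G'$.*

*Proof.* For each $e$, the set of conditions $p$ with $[p]\subseteq U_e$ or $[p]\cap U_e=\emptyset$ is $\emptyset''$-computable. It is also dense: if $X\in[p]\cap U_e$, then (a) with $m$ large gives an extension $q$ of $p$ with $[q]\subseteq U_e$. So this set contains some $p_e\in F$, and $J(X)(e)=J(G)(e)$ for all $X\in[p_e]$.

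If $\tau\prec J(G)$, then by (b) the conditions $p_e$ for $e<|\tau|$ have a common extension in $F$, and it fixes $\tau$. Conversely, if $p\in F$ fixes $\tau$, then $\tau\prec J(G)$ because $G\in[p]$.

By Lemma 1, $G'$ can therefore compute $J(G)$ by searching for longer and longer strings fixed by members of $F$. The reduction $G'\le_T J(G)$ is trivial. ∎

**Lemma 3.** *Let $Z=\emptyset^{(k)}$, where $2\le k<n$. Then $(G'\oplus Z)'\equiv_T G'\oplus Z'$.*

*Proof.* The direction $\ge_T$ is trivial. By Lemma 2, it suffices to compute $(J(G)\oplus Z)'$ from $G'\oplus Z'$. Let
$$C_i=\{p: p\text{ is a condition that fixes some }\tau\text{ with }\Phi_i^{\tau\oplus Z}(i){\downarrow}\}.$$
A halting computation makes finitely many queries, so Lemma 2 gives
$$i\in(J(G)\oplus Z)'\iff G\text{ meets }C_i.$$

Since $Z\ge_T\emptyset''$, the relations "$p\in C_i$" and "$p$ is a condition with an extension in $C_i$" are c.e. in $Z$, uniformly in $i$. Hence $C_i$ is $\Sigma^0_n$, and $Z'$ decides membership in $C_i$ and in $C_i^\perp$, uniformly in $i$.

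By genericity, $G$ meets $C_i$ or $C_i^\perp$. It cannot meet both, by (b) and because $C_i$ is closed under extension. By Lemma 1, $G'\oplus Z'$ can search $F$ for a member of $C_i\cup C_i^\perp$. The search halts, and $i\in(J(G)\oplus Z)'$ exactly when the condition found lies in $C_i$. ∎

*Proof of the Theorem.* The second formula is part of Lemma 2. For the first, we show that $G^{(k-1)}\equiv_T G'\oplus\emptyset^{(k)}$ for $2\le k\le n$. Lemma 1 gives the case $k=2$. If the claim holds for some $k<n$, then by Lemma 3,
$$G^{(k)}\equiv_T(G'\oplus\emptyset^{(k)})'\equiv_T G'\oplus\emptyset^{(k+1)}.\qquad∎$$

The proof also explains the shift of one level from Jockusch's formula: the iteration starts from the pair $(G',\emptyset'')$ instead of $(H,\emptyset)$.

## 3. Cohen generics

A set $H$ is *Cohen $n$-generic* if, for every $\Sigma^0_n$ set $W$ of binary strings, some initial segment of $H$ lies in $W$ or has no extension in $W$.

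As in [3], the Theorem implies that $G$ does not have Cohen 1-generic degree. Otherwise Jockusch's formula would give $G\oplus\emptyset'\equiv_T G'\equiv_T(G\oplus\emptyset')'$, which is impossible.

It is also shown in [3, Theorem 5.8] that $G\oplus A$ computes a Cohen $n$-generic for every bi-immune $A\le_T\emptyset^{(n-1)}$. Cholak, Dzhafarov, Hirst and Slaman [4] showed that $A$ is unnecessary. For completeness we give a short proof of this stronger result, without any claim of priority. It combines the coding of [3] with a computable colouring of pairs that has no infinite computable homogeneous set (Specker [13]; see also Jockusch [7]).

**Proposition 4** ([4]). *For $n\ge3$, every Mathias $n$-generic $G$ computes a Cohen $n$-generic.*

*Proof.* Take a bi-immune set $A\le_T\emptyset'$, such as a Cohen 1-generic below $\emptyset'$. Let $(A_s)$ be a computable approximation to $A$, and put $c(x,y)=A_y(x)$. Every infinite computable set $E$ contains a pair $x<y$ of any prescribed colour $b\in\{0,1\}$: choose $x\in E$ with $A(x)=b$, and then a large $y\in E$.

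For a finite or infinite set $X=\{x_0<x_1<\cdots\}$, let
$$h(X)=c(x_0,x_1)\,c(x_2,x_3)\cdots,$$
ignoring an unpaired last element. Then $H=h(G)$ is computable from $G$, and $h(D)\prec H$ whenever $(D,E)\in F$.

Let $W$ be a $\Sigma^0_n$ set of strings. The set $C$ of conditions $(D,E)$ with $h(D)\in W$ is $\Sigma^0_n$. If $G$ meets $C$, then $H$ has an initial segment in $W$.

Otherwise take $(D,E)\in F\cap C^\perp$. By (a) with $X=G$, we may assume that $|D|$ is even. Adding pairs of prescribed colours one after another shows that every string extending $h(D)$ equals $h(D_1)$ for some extension $(D_1,E_1)$ of $(D,E)$. Hence $h(D)$ has no extension in $W$. ∎

## 4. The hypothesis $n\ge3$ is necessary

Theorem 5.1 of [3] is printed with "$n\ge2$", although the abstract, the standing convention and the proof all assume $n\ge3$. For $n=2$ the formula would say that $\emptyset''\le_T G'$. We show that this can fail, so the Theorem above covers the full valid range.

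An infinite set is *cohesive* if, for every c.e. set $R$, it is contained up to finitely many elements in $R$ or in the complement of $R$. Jockusch and Stephan [9] proved that there is a cohesive set $G$ with $\emptyset''\not\le_T G'$. It therefore suffices to prove the following.

**Proposition 5.** *Every cohesive set $G$ is Mathias 2-generic.*

*Proof.* Let $C$ be a $\Sigma^0_2$ set of conditions, say $p\in C\iff\exists a\,\forall t\,Q(p,a,t)$ with $Q$ computable. We define a computable sequence $0=x_0<x_1<\cdots$.

Given $x_k$, for each pair of numbers $p,a\le k$ search simultaneously for a $t$ with $\neg Q(p,a,t)$ and for a $y\ge x_k$ accepted by the program coded in $p$. Stop when either is found. The search halts, because if there is no such $t$ then $p$ is a condition, and its program accepts infinitely many numbers. Let $x_{k+1}$ exceed $x_k$ and all the numbers $y$ found.

For each $(D,E)\in C$, the set $E$ then intersects $[x_k,x_{k+1})$ for almost all $k$. Let $R$ be the union of these intervals for even $k$. By cohesiveness, $G\setminus S$ is finite for $S=R$ or for $S=\omega\setminus R$. So $p=(\emptyset,S\cup G)$ is a condition, and $G\in[p]$. The set $S\cup G$ misses infinitely many of the intervals, so $p$ has no extension in $C$. Thus $G$ meets $C^\perp$. ∎
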